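\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathrm{E}}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{exemp}{Example}

\title{From modular forms to elliptic polylogarithms\\ at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modular forms can be written as powers of the complete elliptic integral $\K$ times algebraic functions. We extend this representation to the kernels of elliptic multiple polylogarithms at arbitrary algebraic points, and we prove a converse: we characterise all algebraic functions $A$ for which $\int \K(\lambda)^nA(\lambda)\,d\lambda$ can be expressed through these polylogarithms. For a meromorphic modular form of weight $k\ge3$ on a congruence subgroup, the primitive has such an expression if and only if the form is an Eisenstein series plus a $(k-1)$-fold derivative. We also obtain a criterion for iterated integrals of any length. As an application, we show that the term of order $\epsilon$ of the three-loop equal-mass banana integral cannot be expressed through elliptic polylogarithms on the sunrise curve, whatever algebraic arguments are used.
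\end{abstract}

\section{Introduction}

Feynman integrals attached to a family of elliptic curves are usually computed in one of two ways. Direct integration leads to elliptic multiple polylogarithms (eMPLs)~\cite{BL,BDDT}, evaluated at points that depend algebraically on the kinematics. Differential equations lead to iterated integrals over complete elliptic integrals and algebraic functions. Broedel, Duhr, Dulat, Penante and Tancredi~\cite{source} asked under which conditions functions of the second kind can be written in terms of the first. As a first step, they showed that every modular form of weight $k$ is $\K^k$ times an algebraic function, and they constructed explicit bases for several groups of genus zero.

Part of the picture is well understood. At torsion points, eMPLs are iterated integrals of Eisenstein series~\cite{symbol}. Linear independence of iterated integrals is known for holomorphic and meromorphic quasi-modular forms of level one~\cite{Mat1,Mat2}, and for all subgroups of genus zero~\cite{BDM}. Meromorphic forms are needed for the three-loop banana integral beyond leading order in $\epsilon$~\cite{BDM,PWW}. These results separate cusp forms and meromorphic forms from eMPLs at \emph{torsion} points. Non-torsion points, however, are common in applications~\cite{BMW,GiNaC}, and they give a much larger class of functions. The results just quoted leave open whether the primitive of a cusp form becomes an eMPL once suitable algebraic points are allowed. The closest statement we know that allows all algebraic arguments is due to Brown and Duhr~\cite{BD}. It concerns ordinary multiple polylogarithms (MPLs) and specific numbers, and it assumes the period conjecture.

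In this paper we allow all algebraic points. We first extend the representation of ref.~\cite{source} to the kernels of eMPLs at such points. As our main result, we then give a necessary and sufficient condition for the primitive of $\K^k$ times an arbitrary algebraic function to be expressible through eMPLs. There is no restriction on the weight, the genus or the poles, and the algebraic function need not be modular. For iterated integrals of any length we determine when they reduce to iterated integrals of Kronecker forms, a class that contains all eMPLs.

Several ingredients are borrowed. The second derivative of an elliptic logarithm is Manin's map~\cite{Manin}. Making the Kronecker function periodic with a holomorphic exponential factor is familiar from the universal vector extension~\cite{FM}. Our conditions on divisors are a version, for differential forms, of those in the elliptic Zagier conjecture~\cite{GL,Wil}, and the real-analytic series we use come from the elliptic polylogarithm~\cite{BeL}. What is new, to our knowledge, is the proof that these constructions account for \emph{all} expressible integrals.

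The paper is organised as follows. Section~\ref{sec:2} introduces the functions involved. Section~\ref{sec:3} states and proves the results. Section~\ref{sec:4} contains three applications, and we conclude in section~\ref{sec:5}.

\section{Terms and definitions}\label{sec:2}

\subsection{Algebraic kernels}

We write $\partial=d/d\tau$. Let $\lambda=\lambda(\tau)$ be the modular $\lambda$-function, and let $\K=\K(\lambda)$ and $\E=\E(\lambda)$ be the complete elliptic integrals. The Eisenstein series of level one are $G_k$, with $G_0=-1$ and $G_k=0$ for odd $k$. We have~\cite{source}
\begin{equation}\label{eq:basic}
\begin{gathered}
2\pi i\,\partial\lambda=8\lambda(\lambda-1)\K^2,\qquad G_2=4\K\E+\tfrac43(\lambda-2)\K^2,\\
G_4=\tfrac{16}{45}(\lambda^2-\lambda+1)\K^4 .
\end{gathered}
\end{equation}
An \emph{algebraic kernel of weight} $k\in\bz$, or simply a kernel, is a function $f=\K^kA(\lambda)$ with $A$ algebraic. Then $f\,d\tau$ is $\K^{k-2}d\lambda$ times an algebraic function. The operator
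\begin{equation}\label{eq:serre}
\cD f\equiv 2\pi i\,\partial f+kG_2f=\K^{k+2}\Big[8\lambda(\lambda-1)\frac{dA}{d\lambda}+\frac{4k}{3}(1-2\lambda)A\Big]
\end{equation}
maps kernels to kernels, and $2\pi i\,\partial G_2=5G_4-G_2^2$. By Bol's identity, $\partial^{k-1}h$ is a kernel of weight $k$ if $h$ is a kernel of weight $2-k\le0$. The functions $\tau$, $\K$ and $G_2$ are algebraically independent over $\bc(\lambda)$~\cite{Mahler}.

Any finite set of algebraic functions lies in the function field of a compact curve $\cC$ that covers the modular curve $X(4)$. The \emph{cusps} of $\cC$ are the points above $\lambda=0,1,\infty$, and $\cC^\circ$ is their complement. The function $\tau$ is holomorphic on the universal cover of $\cC^\circ$, possibly with critical points. Deck transformations act on it through $\Gamma(4)$, and kernels transform with their weight. Near a cusp we always apply a modular transformation that moves it to $i\infty$. A kernel is then a Laurent series in a local coordinate $q^{1/N}$, with $q=e^{2\pi i\tau}$.

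We call a kernel $f$
\begin{itemize}
\item \emph{logarithmic} if it is bounded at the cusps and $f\,d\tau$ has at most simple poles on $\cC^\circ$,
\item \emph{regular} if in addition $f\,d\tau$ has no poles on $\cC^\circ$,
\item \emph{cuspidal} if it is regular and vanishes at all cusps.
\end{itemize}
These notions do not change when $\cC$ is replaced by a cover. For $f$ logarithmic and $g$ cuspidal, both of weight $k$, the Petersson product
\[
\langle f,g\rangle=i\int_{\cC^\circ}(\Im\tau)^{k-2}\,f\,d\tau\wedge\overline{g\,d\tau}
\]
converges. It is positive definite on cuspidal kernels.

\begin{exemp}
For $4|N$, the kernels on $X(N)$ are the meromorphic modular forms for $\Gamma(N)$. The regular ones are the holomorphic modular forms, and the cuspidal ones are the cusp forms.
\end{exemp}

\subsection{Algebraic points and elliptic polylogarithms}

An \emph{algebraic point} $P$ of the curve $y^2=x(x-1)(x-\lambda)$ is the origin $O$ or a pair $(x,y)$ of algebraic functions of $\lambda$. An \emph{elliptic logarithm} $z(\tau)$ of $P$ is defined, up to $\bz+\bz\tau$, by
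\begin{equation}\label{eq:wp}
\wp(z)=4\K^2\Big(x-\frac{1+\lambda}{3}\Big),\qquad \wp'(z)=16\,\K^3y .
\end{equation}
We use the following standard facts~\cite{Sil}. The points defined over $\cC$ form a finitely generated group $\Lambda$. Their logarithms are holomorphic on the universal cover of $\cC^\circ$. A deck transformation sends $z$ to $(z+m\tau+n)/(c\tau+d)$ with $m,n\in\bz$. Near a cusp, Tate's uniformisation gives
\begin{equation}\label{eq:tate}
z=r_0\tau+\text{(a holomorphic function of $q^{1/N}$)},\qquad r_0\in\bq .
\end{equation}

The Kronecker function and the eMPLs are defined by~\cite{BL,BDDT}
\begin{gather*}
F(z,\alpha)=\frac{\theta_1'(0)\,\theta_1(z+\alpha)}{\theta_1(z)\,\theta_1(\alpha)}=\sum_{n\ge0}g^{(n)}(z)\,\alpha^{n-1},\\
\widetilde\Gamma\big(\begin{smallmatrix}n_1&\ldots&n_l\\ z_1&\ldots&z_l\end{smallmatrix};z\big)=\int_0^zdz'\,g^{(n_1)}(z'-z_1)\,\widetilde\Gamma\big(\begin{smallmatrix}n_2&\ldots&n_l\\ z_2&\ldots&z_l\end{smallmatrix};z'\big),
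\end{gather*}
regularised as in ref.~\cite{symbol}. An eMPL has \emph{algebraic arguments} if $z$ and all $z_i$ are logarithms of algebraic points. We also need the closed one-forms
\begin{equation}\label{eq:letters}
\omega_k(z)=g^{(k-1)}(z)\,dz+(k-1)\,g^{(k)}(z)\,\frac{d\tau}{2\pi i},\qquad k\ge0,
\end{equation}
with $g^{(-1)}=0$. Thus $\omega_0=-d\tau/2\pi i$, $\omega_1=dz$ and $\omega_2=d\log(\theta_1(z)/\eta)$. If $z$ is identically a lattice point, $\omega_k(z)$ means the limit of $\omega_k(z+\delta)$ as a constant $\delta$ tends to zero. For example, $\omega_k(0)=-(k-1)G_k\,d\tau/2\pi i$.

By section~3 of ref.~\cite{symbol}, the total differential of an eMPL is a linear combination, with constant coefficients, of shorter eMPLs times forms $\omega_k(z_i-z_j)$. Here the endpoints $0$ and $z$ count among the $z_i$. Similarly, the differential of an MPL involves only shorter MPLs and $d\log$ forms.

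\subsection{Iterated integrals}

We set $I(f_1,\ldots,f_n)=\int_{\tau_0}^\tau d\tau'\,f_1\,I(f_2,\ldots,f_n)$ and use the following theorem~\cite{DDMS,Rad}.

\medskip\noindent
\textbf{Independence criterion.} \emph{Let $\LL\supseteq\bc$ be a field of meromorphic functions on a disc, closed under $\partial$. Suppose that no non-trivial $\bc$-linear combination of $f_1,\ldots,f_n\in\LL$ lies in $\partial\LL$. Then the iterated integrals of all words in these letters are linearly independent over $\LL$. They span a polynomial algebra over $\LL$, freely generated by the Lyndon words.}
\medskip

We compare two fields, both containing $\K$, $\E$ and all algebraic functions of $\lambda$. In their definitions, $z$ runs over the logarithms of all algebraic points.
\begin{itemize}
\item $\cE$ is generated in addition by $\tau$, the functions $g^{(1)}(z)$, and all MPLs and eMPLs with algebraic arguments.
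\item $\cK$ is generated in addition by the functions $\partial z$ and all \emph{Kronecker integrals}. By this we mean iterated integrals of the forms $\omega_k(z)$ and $d\log a$, with $a$ algebraic.
\end{itemize}
We call a function \emph{expressible} if it is algebraic over $\cK$. Any such relation involves finitely many generators, and it is understood to hold on a small disc where they are all holomorphic.

\section{An algebraic representation of elliptic polylogarithms}\label{sec:3}

\subsection{General considerations}

For a point $P\ne O$ with logarithm $z$, we define
\begin{equation}\label{eq:phi}
u=2\pi i\,\partial z,\qquad \mu(P)=\partial u,\qquad \sum_{k\ge0}\phi_k(P)\,\alpha^k=e^{u\alpha}\,\alpha F(z,\alpha).
\end{equation}
Since $F(z+\tau,\alpha)=e^{-2\pi i\alpha}F(z,\alpha)$, the functions $\phi_k$ and $\mu$ do not depend on the choice of $z$. We put $\phi_k(O)=-G_k$ and $\mu(O)=0$. The map $\mu$ is additive, so it extends linearly to $\xi\in\Lambda\otimes\bc$.

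\begin{theorem}\label{thm:1}
For $P\neq O$ defined over $\cC$, the functions $\phi_k(P)$ and $\mu(P)$ are algebraic kernels on $\cC$, of weights $k$ and $3$. For every $P$,
\begin{equation}\label{eq:Omega}
\omega_k(z)=\Omega_k(P;u)\,\frac{d\tau}{2\pi i},\qquad
\Omega_k(P;w)\equiv\sum_{m=0}^k(m-1)\,\phi_m(P)\,\frac{(-w)^{k-m}}{(k-m)!}.
\end{equation}
Every eMPL with algebraic arguments is a $\bc$-linear combination of iterated integrals of $G_2$ and algebraic kernels, and $\cE\subseteq\cK$.
\end{theorem}

To state the converse, we single out the combinations in which the dependence on $w$ cancels. A divisor $\sum_jc_j[P_j]$ with complex coefficients is \emph{balanced in weight} $k$ if
\begin{equation}\label{eq:balanced}
\sum_jc_j\,\phi_m(P_j)\otimes P_j^{\,k-m}=0\qquad\text{for $m=0$ and for $2\le m<k$}.
\end{equation}
Here $P_j^{\,n}\in\mathrm{Sym}^n(\Lambda\otimes\bc)$, and the tensor product is over $\bc$. For a balanced divisor and any additive map $\ell$ from $\Lambda$ to functions,
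\begin{equation}\label{eq:cancel}
\sum_jc_j\,\Omega_k\big(P_j;\ell(P_j)\big)=(k-1)\sum_jc_j\,\phi_k(P_j).
\end{equation}
We define $\cB=\bigoplus_k\cB_k$ as follows:
\begin{itemize}
\item $\cB_0=\bc$, and $\cB_k=0$ for $k=1$ and for $k<0$.
\item $\cB_2$ is spanned by the kernels $\partial\log a$ with $a$ algebraic.
\item For $k\ge3$, $\cB_k$ consists of the sums $\sum_jc_j\phi_k(P_j)$ for divisors balanced in weight $k$.
\end{itemize}

\begin{theorem}\label{thm:2}
For an algebraic kernel $f$ of weight $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $I(f)$ lies in $\cE$.
\item[(b)] $I(f)$ is expressible.
\item[(c)] There are $v\in\cB_k$, a kernel $h$ of weight $2-k$ and a complex combination $\xi$ of algebraic points such that
\begin{equation}\label{eq:main}
f=v+\partial^{k-1}h+\mu(\xi).
\end{equation}
The term with $h$ is absent for $k\le1$, and the term with $\xi$ is absent for $k\ne3$.
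\end{enumerate}
\end{theorem}

Let $\cW$ be a finite-dimensional space spanned by kernels. We call $\cW$ \emph{reduced} if every kernel in $\cW$ with an expressible primitive lies in $\cB$.

\begin{theorem}\label{thm:3}
A space spanned by logarithmic kernels is reduced. Let $\cW$ be any reduced space, with a basis of kernels $f_1,\ldots,f_n$ such that $f_1,\ldots,f_p$ span $\cW\cap\cB$. Consider a finite sum $\sum_wa_wI(w)$ over words in these letters, with coefficients rational in $\K$, $\E$ and algebraic functions. The sum is expressible if and only if $a_w=0$ for every word that contains one of $f_{p+1},\ldots,f_n$.
\end{theorem}

The strategy is as follows. By Theorem~\ref{thm:1}, the forms $\omega_k(z)$ are polynomials in finitely many transcendental functions $u_i$, and their span is closed under differentiation with respect to the $u_i$. This reduces every question about total derivatives to the combinations that are free of the $u_i$, that is, to $\cB$. Those are controlled by their poles and by the Petersson product.

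\subsection{The Kronecker kernels at algebraic points}

We prove Theorem~\ref{thm:1}. In terms of the Weierstrass $\sigma$-function, $F=e^{-G_2z\alpha}\sigma(z+\alpha)/(\sigma(z)\sigma(\alpha))$. Expanding its logarithm in $\alpha$ gives
\begin{equation}\label{eq:exp}
\sum_{k\ge0}\phi_k\,\alpha^k=\exp\Big[\phi_1\alpha-\sum_{j\ge2}\frac{\wp^{(j-2)}(z)}{j!}\alpha^j+\sum_{j\ge4}\frac{G_j}{j}\alpha^j\Big],
\end{equation}
with $\phi_1=g^{(1)}(z)+u$. The $\wp^{(j-2)}(z)$ are kernels of weight $j$ by eq.~\eqref{eq:wp}, so only $\phi_1$ and $\mu$ need attention.

At fixed $z$, the heat equation gives $2\pi i\,\partial_\tau g^{(1)}=\partial_zg^{(2)}$. We also have $\partial_zg^{(1)}=-\wp-G_2$ and $2g^{(2)}=(g^{(1)})^2-\wp$. The total derivatives along $z(\tau)$ are therefore
\[
2\pi i\,\partial g^{(1)}=-(\wp+G_2)\phi_1-\tfrac12\wp',\qquad \cD\wp=\phi_1\wp'+2\wp^2-20G_4 .
\]
We solve the second equation for $\phi_1$ with eqs.~\eqref{eq:basic}--\eqref{eq:wp}, and insert $u=\phi_1-g^{(1)}$ into the first. The result is
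\begin{equation}\label{eq:explicit}
\phi_1=\frac{2\K}{y}\Big[\lambda(\lambda-1)\frac{dx}{d\lambda}-x(x-1)\Big],\qquad
2\pi i\,\mu=\cD\phi_1+\wp\,\phi_1+\tfrac12\wp' .
\end{equation}
If $y=0$, then $2P=O$, and $\phi_1=\mu=0$ by parity. Hence $\phi_k$ and $\mu$ are kernels on $\cC$.

Let $\Phi=\sum_k\phi_k\alpha^k$. For any $w$ we have
\begin{equation}\label{eq:gen}
(w\alpha+\alpha\partial_\alpha-1)\big(e^{-w\alpha}\Phi\big)=e^{-w\alpha}(\alpha\partial_\alpha-1)\Phi=\sum_k\Omega_k(P;w)\,\alpha^k .
\end{equation}
For $w=u$ the left-hand side generates the forms~\eqref{eq:letters}, which proves eq.~\eqref{eq:Omega} for $P\ne O$. For $P=O$ it follows from the value of $\omega_k(0)$ and the quasi-periodicity of $F$.

By induction on the length, MPLs and eMPLs with algebraic arguments are linear combinations of Kronecker integrals. Since $g^{(1)}=\phi_1-u$, we get $\cE\subseteq\cK$. Finally, $u=I(\mu)+\text{const}$, so the shuffle product converts the powers of $u$ in eq.~\eqref{eq:Omega} into iterated integrals of $\mu$. This completes the proof.

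\subsection{The kernels attached to balanced divisors}

\begin{lemma}\label{lem:orth}
The elements of $\cB_2$ are logarithmic, and those of $\cB_k$ with $k\ge3$ are regular. For $k\geq2$, all of them are orthogonal to the cuspidal kernels.
\end{lemma}

\begin{proof}
Let $k\ge3$. Put $r=\Im z/\Im\tau$ and $\nu(P)=u-2\pi i\,r$. The function $\nu$ is additive in $P$ and transforms with weight one. The form $\nu\,d\tau=2\pi i(dz-r\,d\tau)$ is smooth, and $\nu\to0$ at the cusps by eq.~\eqref{eq:tate}.

The doubly periodic functions $f^{(n)}$ generated by $e^{2\pi ir\alpha}\alpha F=e^{-\nu\alpha}\Phi$ have weight $n$. They have Kronecker's Fourier expansion~\cite{Weil,BL}
\begin{equation}\label{eq:fourier}
f^{(n)}(z)=-\sum_{\varpi\ne0}\frac{\chi_\varpi}{\varpi^n},\qquad \chi_\varpi=\exp\Big(2\pi i\,\frac{\Im(z\bar\varpi)}{\Im\tau}\Big),
\end{equation}
where $\varpi$ runs over $\bz+\bz\tau$. For $n\ge2$ they are bounded, uniformly in $z$, as long as $\Im\tau$ is bounded away from zero. For $n\ge3$ this follows from absolute convergence. For $n=2$, choose $|r|\le\frac12$ and use $f^{(2)}=2\pi i\,r\,\pi\cot\pi z+O(1)$.

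Equations~\eqref{eq:cancel} and~\eqref{eq:gen} with $\ell=\nu$ show that $v=\sum_jc_j\phi_k(P_j)\in\cB_k$ satisfies
\[
(k-1)\,v=\sum_jc_j\big[\nu(P_j)f^{(k-1)}(z_j)+(k-1)f^{(k)}(z_j)\big].
\]
So $v\,d\tau$ is locally bounded, hence holomorphic, and $v$ is bounded at the cusps. Thus $v$ is regular.

For each point consider
\[
U=-(\tau-\bar\tau)^{k-1}\sum_{\varpi\ne0}\frac{\chi_\varpi}{\varpi^{k-1}\,\bar\varpi}.
\]
Along $z(\tau)$, the holomorphic derivatives are
\[
\partial\chi_\varpi=\frac{\nu\,\bar\varpi}{\tau-\bar\tau}\,\chi_\varpi,\qquad
\partial\Big(\frac{\tau-\bar\tau}{\varpi}\Big)^{k-1}=(k-1)(\tau-\bar\tau)^{k-2}\frac{\bar\varpi}{\varpi^k}.
\]
Therefore
\[
\partial U=(\tau-\bar\tau)^{k-2}\big[\nu f^{(k-1)}+(k-1)f^{(k)}\big].
\]
For $k=3$, the termwise derivative is an identity of Fourier series in the sense of distributions. It holds pointwise away from the lattice, where both sides are smooth.

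Let $g$ be cuspidal of weight $k$. The function $U$ transforms with the factor $(c\bar\tau+d)^{2-k}$, so $U\,\overline{g\,d\tau}$ is single-valued on $\cC^\circ$. It is continuous, and it decays exponentially at the cusps. Stokes' theorem gives $\langle v,g\rangle=0$.

For $k=2$ the first claim is clear, and the second follows in the same way with $U=\log|a|^2$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\sum_jc_jP_j^2=0$, then $\sum_jc_j\phi_2(P_j)$ is a linear combination of $G_2$ and kernels $\partial\log a$ with $a\in\bc(\cC)$.
\end{lemma}

\begin{proof}
We work modulo the span of these functions. It contains $K^2$-multiples of $1$ and $\lambda$, as well as $\partial\log\K$ and $\partial\log\eta$, by eqs.~\eqref{eq:basic} and~\eqref{eq:serre}. So $\phi_2(O)\equiv0$, and $\phi_2(P)=-\wp/2\equiv0$ for points of order two.

For $P\ne O$ we have $\phi_2(P)=\frac12u^2+2\pi i\,\partial\log(\theta_1(z)/\eta)$. We use $\theta_1'(0)\propto\eta^3$ and the classical identities
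\[
\frac{\theta_1(z+z')\,\theta_1(z-z')\,\theta_1'(0)^2}{\theta_1(z)^2\,\theta_1(z')^2}=\wp(z')-\wp(z),\qquad
\frac{\theta_1(2z)\,\theta_1'(0)^3}{\theta_1(z)^4}=-\wp'(z).
\]
They give $\phi_2(P+P')+\phi_2(P-P')\equiv2\phi_2(P)+2\phi_2(P')$ for all $P,P'\in\Lambda$. Hence $\phi_2$ is a quadratic form, and it factors through $\mathrm{Sym}^2(\Lambda\otimes\bc)$.
\end{proof}

\subsection{Total derivatives}

Let $\FF=\bc(\cC)(\K,G_2)$. This field is closed under $\partial$ and contains $\E$. The derivation $\Theta=\K\,\partial_{\K}+2G_2\,\partial_{G_2}$ measures the weight, and $[\Theta,\partial]=2\partial$. In particular, the homogeneous components of an element of $\partial\FF$ are again in $\partial\FF$. The next lemma is well known for modular forms~\cite{Mat2,BDM}. We need it for arbitrary $\cC$.

\begin{lemma}\label{lem:exact}
Let $f$ be a kernel of weight $k$ on $\cC$, and let $c\in\bc$, with $c=0$ unless $k=2$. Suppose that $f+cG_2=\partial b$ with $b\in\FF$. Then $c=0$. Moreover, $f=0$ if $k\le1$, and $f=\partial^{k-1}h$ for a kernel $h$ of weight $2-k$ if $k\ge2$.
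\end{lemma}

\begin{proof}
The function $(\Theta-k+2)b$ has zero derivative, so it is constant. For $k\ne2$ we absorb the constant into $b$. For $k=2$ it vanishes, because $\log\K$ is not rational in $\K$. Thus $b=\K^{k-2}R(G_2/\K^2)$, with $R$ a rational function over $\bc(\cC)$.

Suppose $R$ has a pole at an algebraic function $a$. Put $G=a\K^2$ and $Y=G_2-G$. Then
\[
2\pi i\,\partial Y=-Y^2+\varrho,\qquad \varrho=G^2+5G_4-\cD G ,
\]
where $\varrho$ is a kernel. If $\varrho\ne0$, differentiation raises the order of the pole at $Y=0$. This is impossible, since $\partial b$ is a polynomial in $G_2$. If $\varrho=0$, then $2\pi i/Y=\tau+\text{const}$, which contradicts the transcendence of $\tau$ over $\FF$. So $R$ is a polynomial.

Let $b\neq0$ have leading term $hG_2^p$, with $h$ of weight $k-2-2p$. The coefficient of $G_2^{p+1}$ in $2\pi i\,\partial b$ is $-(k-2-p)h$. If $k\neq2$ or $p>0$, this coefficient must vanish, so $p=k-2$. In the remaining case, $k=2$ and $p=0$, the same equality holds and the coefficient of $G_2$ is zero. Hence $c=0$, $k\ge2$, and $h$ has weight $2-k$.

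By the same formula, the leading term of $\partial^{k-2}h$ is a non-zero multiple of $hG_2^{k-2}$. The derivative of $\partial^{k-2}h$ is a kernel by Bol's identity. We subtract the appropriate multiple of it from $b$. The remainder has degree less than $k-2$ and its derivative is a kernel, so it vanishes.
\end{proof}

Fix points $P_1,\ldots,P_\rho\in\Lambda$ that form a basis of $\Lambda\otimes\bq$, with logarithms $z_i$, and put $u_i=2\pi i\,\partial z_i$. For $\xi\in\Lambda\otimes\bc$ we define $z(\xi)$, $u(\xi)$ and $\nu(\xi)$ by linear extension from this basis.

\begin{lemma}\label{lem:log}
Let $f=\partial^{k-1}h+\mu(\xi)$ be a logarithmic kernel of weight $k\ge2$, with $\xi=0$ unless $k=3$. Then $f=0$ and $\xi=0$.
\end{lemma}

\begin{proof}
The primitive $\partial^{k-2}h+u(\xi)$ is meromorphic on the universal cover of $\cC^\circ$. So $f\,d\tau$ has no residues and is holomorphic, and so is the primitive. Integrating $k-2$ more times against $d\tau$, we find that $h+2\pi i\,z(\xi)$ is holomorphic. Hence $h$ is holomorphic on $\cC^\circ$.

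At a cusp, $\mu(\xi)$ vanishes by eq.~\eqref{eq:tate}, and $f$ is bounded. So the expansion of $h$ has no negative powers. Then $h^{12}\eta^{24(k-2)}$ is a holomorphic function on $\cC$, which vanishes at the cusps if $k>2$. Thus $h$ is constant for $k=2$ and zero for $k>2$.

We are left with $k=3$ and a cuspidal kernel $f=\mu(\xi)$. Now $u(\xi)$ is holomorphic, so $U=(\tau-\bar\tau)\nu(\xi)$ is smooth. It satisfies $\partial U=(\tau-\bar\tau)f$. Stokes' theorem, applied as in Lemma~\ref{lem:orth}, gives $\langle f,f\rangle=0$. So $f=0$.

It remains to show that $\mu(\xi)=0$ implies $\xi=0$. This is Manin's theorem of the kernel~\cite{Manin} with complex coefficients, and we recall the argument. If $\mu(\xi)=0$, then $z(\xi)-\beta_1\tau-\beta_0=0$ for some constants $\beta_i$. In particular, this function transforms with weight $-1$. The $z_i$ have integer monodromy, so that transformation law is a system of linear equations for $(\xi,\beta_1,\beta_0)$ with rational coefficients. If $\xi\ne0$, the system has a rational solution with $\xi\ne0$. For this solution, $z(\xi)-\beta_1\tau-\beta_0$ is holomorphic of weight $-1$. It is bounded at the cusps by eq.~\eqref{eq:tate} and periodicity, so it vanishes, as $h$ did above. Then $\xi$ is torsion, a contradiction.
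\end{proof}

\subsection{The criterion}

By Lemmas~\ref{lem:exact} and~\ref{lem:log}, $\mu(\xi)\in\partial\FF$ only for $\xi=0$. The independence criterion shows that $u_1,\ldots,u_\rho$ are algebraically independent over $\FF$. We put
\[
\LL=\FF(u_1,\ldots,u_\rho).
\]
The derivations $\delta_i=\partial/\partial u_i$ of $\LL$ commute with $\partial$, because $\partial u_i\in\FF$.

Let $V\subset\LL$ be the $\bc$-span of the functions $\omega_k(z)/d\tau$ for points in $\Lambda$, and of the functions $\partial\log a$ for $a\in\bc(\cC)^\times$. For any logarithm $z$ of $P$, the function $2\pi i\,\partial z$ differs from $u(P)\equiv u(P\otimes1)$ by a constant. Since $\partial_w\Omega_k=-\Omega_{k-1}$, the space $V$ is spanned by the $\partial\log a$ and the polynomials $\Omega_k(P;u(P))$. For the same reason $V$ is stable under the $\delta_i$.

If the $u_i$ are given weight one, $\Omega_k(P;u(P))$ is homogeneous of weight $k$. A combination of these polynomials is free of the $u_i$ exactly when its divisor is balanced. In weight one such a combination is zero, and in weight two Lemma~\ref{lem:two} applies. Hence
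\begin{equation}\label{eq:V0}
V\cap\FF\subseteq\bc\,G_2\oplus\cB .
\end{equation}
Conversely, by eq.~\eqref{eq:cancel}, every element of $\cB$ lies in $V$ once $\cC$ is large enough.

\begin{lemma}\label{lem:key}
We have $V\cap\partial\LL=0$. If a sum of kernels on $\cC$ lies in $V+\partial\LL$, then each of its homogeneous components has the form~\eqref{eq:main}.
\end{lemma}

\begin{proof}
We start with an observation. Suppose $b\in\LL$ and $\partial b$ is a sum of kernels and a multiple of $G_2$. Then $\partial\delta_ib=\delta_i\partial b=0$, so each $\delta_ib$ is constant, and $b-u(\xi)\in\FF$ for some $\xi$. By Lemma~\ref{lem:exact}, the multiple of $G_2$ is zero. The component of $\partial b$ of weight $k$ is zero for $k\le1$, and for $k\ge2$ it is $\partial^{k-1}h$, plus $\mu(\xi)$ if $k=3$.

Now suppose $V\cap\partial\LL$ contains a non-zero element. This space is stable under the $\delta_i$, and its elements are polynomials in the $u_i$. By differentiating we obtain a non-zero element that also lies in $\FF$. The observation applies to it by eq.~\eqref{eq:V0}. Its components of weight $k\ge2$ are logarithmic by Lemma~\ref{lem:orth}, so they vanish by Lemma~\ref{lem:log}. This is a contradiction.

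Finally, let $f=v+\partial b$ be a sum of kernels, with $v\in V$ and $b\in\LL$. Then $\delta_iv=-\partial\delta_ib$ lies in $V\cap\partial\LL=0$. So $v\in V\cap\FF$, and the observation applied to $f-v$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The implication (a)$\Rightarrow$(b) follows from $\cE\subseteq\cK$.

Assume (b). Choose $\cC$ to carry $f$ and all points and functions in the algebraic relation. Then $I(f)$ is algebraic over the field generated over $\LL$ by iterated integrals of finitely many linearly independent letters from $V$. If $f\notin V+\partial\LL$, then by Lemma~\ref{lem:key} these letters and $f$ satisfy the independence criterion. That would make $I(f)$ transcendental over this field. So $f\in V+\partial\LL$, and Lemma~\ref{lem:key} gives (c).

Assume (c). The functions $\partial^{k-2}h$ and $u=\phi_1-g^{(1)}(z)$ lie in $\cE$. So do $\tau$ and $\log a$. By eq.~\eqref{eq:cancel}, it remains to integrate $\omega_m(z)$ for $P\ne O$, and $\omega_k(0)$ for $k\ge3$. The forms $\omega_m$ are closed, so eq.~\eqref{eq:Omega} gives
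\[
d\int_z^{z+\tau}g^{(m)}(z')\,dz'=\omega_{m+1}(z+\tau)-\omega_{m+1}(z)=\sum_{j=1}^{m+1}\frac{(-2\pi i)^j}{j!}\,\omega_{m+1-j}(z).
\]
The integral on the left is a difference of two eMPLs. By induction on $m$, the primitive of $\omega_m(z)$ lies in $\cE$. Finally, for $k\ge3$ we have $\omega_k(0)=\omega_k(z)-d\int_0^zg^{(k-1)}(z')\,dz'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $f$ be logarithmic with an expressible primitive. In eq.~\eqref{eq:main}, $f-v$ is logarithmic by Lemma~\ref{lem:orth}, so it vanishes by Lemma~\ref{lem:log}. For $k\le1$ we have $f=v$ directly. This proves the first claim.

Words in $f_1,\ldots,f_p$ give Kronecker integrals, so the condition is sufficient. For necessity, choose $\cC$ to carry all the data, and large enough that $f_1,\ldots,f_p\in V$. Suppose $f-v\in\partial\LL$ with $f\in\cW$ and $v\in V$. By Lemma~\ref{lem:key} and Theorem~\ref{thm:2}, each component of $f$ has an expressible primitive. As $\cW$ is reduced, $f\in\cW\cap\cB\subseteq V$, and then $f-v\in V\cap\partial\LL=0$. Hence
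\[
(V+\cW)\cap\partial\LL=0,\qquad V\cap\cW=\mathrm{span}(f_1,\ldots,f_p).
\]
Complete $f_1,\ldots,f_p$ to a basis of the finite-dimensional part of $V$ that occurs in the relation, and adjoin $f_{p+1},\ldots,f_n$. This alphabet satisfies the independence criterion. Our sum is a polynomial over $\LL$ in the Lyndon words in $f_1,\ldots,f_n$. It is algebraic over the field generated by the Lyndon words in the basis of $V$, so it involves only the generators common to both sets. These are the Lyndon words in $f_1,\ldots,f_p$. Linear independence of the words gives the claim.
\end{proof}

\subsection{Modular forms for congruence subgroups}

For modular forms the criterion no longer refers to unknown points.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] A non-zero cuspidal kernel of weight $k\ge2$, on any curve, has no expressible primitive.
\item[(ii)] A meromorphic modular form of weight $k\ge3$ for a congruence subgroup has a primitive in $\cE$ if and only if it is an Eisenstein series plus $\partial^{k-1}h$, with $h$ a meromorphic modular form of weight $2-k$. Otherwise its primitive is transcendental over $\cK$. In particular, this is the case if the form has a pole in $\bh$ of order less than $k$.
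\item[(iii)] A linear combination of iterated integrals of holomorphic modular forms for congruence subgroups is expressible if and only if it can be written using only the letter $1$ and Eisenstein series of weight at least two.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:3}, a cuspidal kernel with an expressible primitive lies in $\cB_k$. By Lemma~\ref{lem:orth} it is orthogonal to itself.

(ii) Let $f$ be modular for $\Gamma(N)$, with $4|N$. A single torsion point is a balanced divisor. For $N$-torsion points, $\phi_k(P)$ is the series~\eqref{eq:fourier}, and these series span the Eisenstein subspace. So the condition is sufficient.

Conversely, take $\cC$ Galois over $X(N)$ and average eq.~\eqref{eq:main} over the Galois group. The group acts on the algebraic coefficients and commutes with $\partial$. By eq.~\eqref{eq:explicit} it maps $\mu(P)$ to $\mu$ of the conjugate point. After averaging, $h$ is modular and $\xi$ is a combination of points defined over $X(N)$. Their logarithms are holomorphic on $\bh$, so $\mu(\xi)$ is regular, and it vanishes by Lemma~\ref{lem:log}. By Lemma~\ref{lem:orth}, the average of $v$ is a holomorphic modular form orthogonal to all cusp forms. It is therefore an Eisenstein series. For the last claim, note that every pole of $\partial^{k-1}h$ in $\bh$ has order at least $k$.

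(iii) By Lemma~\ref{lem:orth}, a holomorphic modular form in $\cB_k$ with $k\ge2$ is an Eisenstein series. Conversely, Eisenstein series lie in $\cB_k$. For $k\ge3$ we have just seen this, and for $k=2$ they are spanned by logarithmic derivatives of modular units. Now apply Theorem~\ref{thm:3}.
\end{proof}

\section{Some examples and applications}\label{sec:4}

\subsection{Integrals of powers of $\K$}

Consider $\int\K^n\,d\lambda$ with $n\in\bz$. Up to a constant, the kernel is $\lambda(1-\lambda)\K^{n+2}$.
\begin{itemize}
\item For $n<0$ it is non-constant of weight at most one, so it is not of the form~\eqref{eq:main}.
\item For $n=0$ and $n=1$ the primitives are $\lambda$ and $2\E-2(1-\lambda)\K$.
\item For $n=2$ it is a form of weight four for $\Gamma(2)$. There are no cusp forms in this space, so it is an Eisenstein series.
\item For $n\ge3$ it is a cusp form, because $\K$ vanishes like $\lambda^{-1/2}$ at the cusps above $\lambda=\infty$.
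\end{itemize}
Hence $\int\K^nd\lambda$ can be written in terms of eMPLs with algebraic arguments if and only if $n\in\{0,1,2\}$.

Next let $a\ne0,1$ be a constant. For $n\ge1$, the integral $\int\K^nd\lambda/(\lambda-a)$ is not expressible, by Corollary~\ref{cor}(ii). On the other hand, for the point with $x=a$, eq.~\eqref{eq:explicit} gives
\[
\mu(P)\,d\tau=-\sqrt{a(a-1)}\;\frac{\K\,d\lambda}{(a-\lambda)^{3/2}} .
\]
So $\int\K\,(a-\lambda)^{-3/2}d\lambda$ lies in $\cE$.

\subsection{A balanced divisor of non-torsion points}

The space $\cB$ contains regular kernels that are not modular forms. Put $\lambda=\kappa^2$, fix $a\ne0,\pm1$, and let $S^2=(a\kappa-1)(1-\kappa/a)$. Consider
\[
P=(a\kappa,\;a\kappa S),\qquad T=(0,0),\qquad P+T=(\kappa/a,\;-\kappa S/a).
\]
The point $P$ is not torsion, because $S$ has branch points in $\bh$. Equation~\eqref{eq:explicit} gives
\[
\phi_1(P)=\K\,\frac{1-2a\kappa+\kappa^2}{S},\qquad \phi_1(P+T)=-\K\,\frac{1-2\kappa/a+\kappa^2}{S}.
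\]
By eq.~\eqref{eq:exp}, $\phi_2=\frac12(\phi_1^2-\wp)$ and $\phi_3=\frac16(\phi_1^3-3\phi_1\wp-\wp')$. Substituting, we find
\[
\phi_2(P)=\phi_2(P+T),\qquad \phi_3(P)-\phi_3(P+T)=\K^3\,\frac{(1-\kappa^2)^2}{S}.
\]
The points $P$ and $P+T$ have the same image in $\Lambda\otimes\bc$, so $[P]-[P+T]$ is balanced in weight three. Of the two integrals
\[
\int\K(\kappa^2)\,\frac{1-\kappa^2}{\kappa\,S}\,d\kappa\qquad\text{and}\qquad\int\K(\kappa^2)\,\frac{d\kappa}{S},
\]
the first therefore lies in $\cE$. The second has the cuspidal kernel $\K^3\kappa(1-\kappa^2)/S$, so it is not expressible.

\subsection{The three-loop banana integral}

Let $U=U_0+\epsilon U_1+\ldots$ be the equal-mass three-loop banana integral in $2-2\epsilon$ dimensions, normalised as in ref.~\cite{PWW}. The leading term is an elliptic trilogarithm~\cite{BKV}. We show that $U_1$ is not expressible, where $\tau$ is the modulus of the sunrise curve.

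Put $s=p^2/m^2$ and $Q=(s-4)(s-16)$, and let $Q'=dQ/ds$. The differential equation of ref.~\cite{PWW} reads $(L_0+\epsilon L_1)U=-24/(s^2Q)+O(\epsilon^2)$, with
\begin{align*}
L_0&=\partial_s^3+\Big(\frac3s+\frac{3Q'}{2Q}\Big)\partial_s^2+\frac{7s^2-68s+64}{s^2Q}\,\partial_s+\frac{1}{s^2(s-16)},\\
L_1&=\frac{3Q'}{Q}\,\partial_s^2+\frac{6(3s-20)}{sQ}\,\partial_s+\frac{6s-18}{s^2Q}.
\end{align*}
Comparing coefficients, with $Q'^2=4Q+144$, we find
\begin{equation}\label{eq:comm}
L_1=[L_0,\log Q]-\frac{2(s-8)(s+8)^3}{s^2Q^3}.
\end{equation}

Let $t$ be the Hauptmodul of $\Gamma_1(6)$ and $\Psi_1$ the modular form of weight one used in ref.~\cite{source}. By ref.~\cite{PWW}, we have $s=-(t-1)(t-9)/t$ and $\sqrt Q=(9-t^2)/t$. The solutions of $L_0$ are spanned by $\psi^2$, $\tau\psi^2$ and $\tau^2\psi^2$, where $\psi^2=t\,\Psi_1^2$, and $ds/d\tau\propto s\sqrt Q\,\psi^2$. It follows that $L_0(\psi^2J)=\psi^2(d\tau/ds)^3\,\partial^3J$ for any $J$. With $J_n=U_n/\psi^2$, eq.~\eqref{eq:comm} yields
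\begin{equation}\label{eq:banana}
\partial^3J_0=f,\qquad \partial^3\big(J_1+J_0\log Q\big)=f\log Q+g\,J_0 .
\end{equation}
Up to non-zero constants,
\[
f=\Psi_1^4\,(t-1)(t-9)(t^2-9),\qquad g=\psi^6\,\frac{s(s-8)(s+8)^3}{Q^{3/2}} .
\]
These are the forms of weights four and six found in ref.~\cite{PWW}.

The form $f$ is holomorphic, by the basis for $\Gamma_1(6)$ of ref.~\cite{source}. The form $g$ has poles of order three at $t=\pm3$, which are points of $\bh$. By Corollary~\ref{cor}(ii), $I(g)$ is not expressible, and in particular $g\notin\cB$. The kernels $1$, $\partial\log Q$, $f$ and $g$ have different weights, and the first three are logarithmic. So they span a reduced space.

By eq.~\eqref{eq:banana}, $J_1$ is a $\bc$-linear combination of words in these four letters. The word $(1,1,g,1,1,f)$ appears with coefficient one, whatever the constants of integration. By Theorem~\ref{thm:3}, $J_1$ is not expressible. Hence $U_1$ satisfies no algebraic equation whose coefficients are built from algebraic functions, $\K$, $\E$, MPLs and eMPLs on the sunrise curve with algebraic arguments.

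\section{Conclusions and Outlook}\label{sec:5}

We have extended the representation by powers of $\K$ and algebraic functions from modular forms to the kernels of eMPLs at all algebraic points, and we have determined which algebraic kernels integrate to eMPLs. Non-torsion points produce new kernels, through Manin's map and through balanced divisors. They never produce a cusp form, and for modular forms of weight at least three on congruence subgroups they produce nothing beyond the Eisenstein series. In particular, the meromorphic forms in the banana integral cannot be traded for eMPLs at more complicated points.

The results have three limitations. First, in length two and higher, Theorem~\ref{thm:3} is an equivalence for Kronecker integrals over a reduced alphabet. For eMPLs proper it gives only a necessary condition, and we have not determined which combinations of the allowed words are eMPLs. Second, for kernels that are not modular, Theorem~\ref{thm:2} describes all solutions but gives no algorithm for finding the points. Third, our statements concern functions on one family of elliptic curves, and not their values at special points. It would be interesting to extend them to eMPLs on several non-isogenous curves at once.

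\begin{thebibliography}{99}
\bibitem{source} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante, L.~Tancredi, \emph{From modular forms to differential equations for Feynman integrals}, arXiv:1807.00842.
\bibitem{BL} F.~Brown, A.~Levin, \emph{Multiple elliptic polylogarithms}, arXiv:1110.6917.
\bibitem{BDDT} J.~Broedel, C.~Duhr, F.~Dulat, L.~Tancredi, \emph{Elliptic polylogarithms and iterated integrals on elliptic curves I: general formalism}, arXiv:1712.07089.
\bibitem{symbol} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante, L.~Tancredi, \emph{Elliptic symbol calculus: from elliptic polylogarithms to iterated integrals of Eisenstein series}, arXiv:1803.10256.
\bibitem{Mat1} N.~Matthes, \emph{On the algebraic structure of iterated integrals of quasimodular forms}, arXiv:1708.04561.
\bibitem{Mat2} N.~Matthes, \emph{Iterated primitives of meromorphic quasimodular forms for $\mathrm{SL}_2(\bz)$}, arXiv:2101.11491.
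\bibitem{BDM} J.~Broedel, C.~Duhr, N.~Matthes, \emph{Meromorphic modular forms and the three-loop equal-mass banana integral}, arXiv:2109.15251.
\bibitem{PWW} S.~P\"ogel, X.~Wang, S.~Weinzierl, \emph{The three-loop equal-mass banana integral in $\varepsilon$-factorised form with meromorphic modular forms}, arXiv:2207.12893.
\bibitem{BMW} C.~Bogner, S.~M\"uller-Stach, S.~Weinzierl, \emph{The unequal mass sunrise integral expressed through iterated integrals on $\overline{\mathcal M}_{1,3}$}, arXiv:1907.01251.
\bibitem{GiNaC} C.~Duhr, F.~Lorkowski, R.~Marzucca, S.~Mauc, S.~Weinzierl, \emph{Elliptic multiple polylogarithms with arbitrary arguments in GiNaC}, arXiv:2602.09956.
\bibitem{BD} F.~Brown, C.~Duhr, \emph{A double integral of dlog forms which is not polylogarithmic}, arXiv:2006.09413.
\bibitem{Manin} Yu.~I.~Manin, \emph{Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963) 1395.
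\bibitem{FM} T.~J.~Fonseca, N.~Matthes, \emph{Elliptic KZB connections via universal vector extensions}, preprint (2023).
\bibitem{GL} A.~B.~Goncharov, A.~M.~Levin, \emph{Zagier's conjecture on $L(E,2)$}, Invent. Math. 132 (1998) 393.
\bibitem{Wil} J.~Wildeshaus, \emph{On an elliptic analogue of Zagier's conjecture}, Duke Math. J. 87 (1997) 355; \emph{On the Eisenstein symbol}, arXiv:math/0006170.
\bibitem{BeL} A.~Beilinson, A.~Levin, \emph{The elliptic polylogarithm}, Proc. Sympos. Pure Math. 55, Part 2 (1994) 123.
\bibitem{Mahler} K.~Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969) 445.
\bibitem{Sil} J.~H.~Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer (1994), chapters III--V.
\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh, A.~I.~Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, Lecture Notes in Comput. Sci. 6742 (2011) 127.
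\bibitem{Rad} D.~E.~Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979) 432.
\bibitem{Weil} A.~Weil, \emph{Elliptic Functions according to Eisenstein and Kronecker}, Springer (1976).
\bibitem{BKV} S.~Bloch, M.~Kerr, P.~Vanhove, \emph{A Feynman integral via higher normal functions}, Compos. Math. 151 (2015) 2329.
\end{thebibliography}

\end{document}
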